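\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The extinction vortex in diploid populations with arbitrary fecundity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fixation of deleterious mutations in a diploid birth-and-death process with Mendelian reproduction and density-dependent mortality. For the logistic model, Coron showed that the substitution rate of slightly deleterious mutations increases with the death rate, provided that fecundity is small and that heterozygotes are fitter than mutant homozygotes. We remove both hypotheses. To first order in the effect of the mutation, the substitution rate increases under any increase of mortality, for every fecundity and for general density dependence. This fails as soon as the mutation benefits heterozygotes. In the logistic model, we prove that the exact rate also increases, in two cases: for every fecundity if mutations are small, and for mutations of every size, without over- or underdominance, if fecundity is small. The main tool is a maximum principle for the increments of the selection gradient with respect to population size.
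\end{abstract}

\section{Introduction}

Our aim is to determine when the fixation of a deleterious mutation speeds up the fixation of the next one. This feedback is known as the extinction vortex, or mutational meltdown \citep{GS,LG}. We work with the diploid model of \citet{Coron}, which builds on the haploid model of \citet{CL}. Individuals have fecundity $b$, natural death rate $d$ and competition rate $c$. A mutation adds $\delta$ to the death rate of heterozygotes and $\delta'$ to that of mutant homozygotes. Each fixation replaces $d$ by $d+\delta'$, so the question is whether the substitution rate $\tau$ increases with $d$.

\citet[Theorem 3.4]{Coron} expands the fixation probability to first order in $(\delta,\delta')$, and deduces from this expansion that $\tau$ increases with $d$ if $0<\delta<\delta'$ and $b$ is small enough (Theorem 5.2 there; we use the numbering of the arXiv version). This confines the result to very small populations. For large $b$, the monotonicity was observed numerically in \citet{Coron} and \citet{CMPR}. Later work concerns diffusion limits and comparisons with the Wright--Fisher model \citep{Coron16,AC,CMV}. To our knowledge, the restriction on $b$ has not been lifted.

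In Section \ref{s:model} we present the model, allowing the death rate to depend on population size in a general way. In Section \ref{s:fix} we express the derivatives of the fixation probability through two killed Markov chains, and we show that the coefficients are monotone in the population size and in the death rates, for all $b$ (Theorem \ref{t:fix}). The monotonicity is proved in Section \ref{s:proof}. In Section \ref{s:vortex} we obtain the vortex to first order for all $b>0$ and all $\delta,\delta'\geqslant0$, and we show that the condition $\delta\geqslant0$ is necessary in this generality (Theorem \ref{t:first}). We then treat the exact rate in the logistic model (Theorem \ref{t:exact}). It increases on the whole half-line $d\geqslant0$, for every $b$, when mutations are small. It also increases for all $0\leqslant\delta\leqslant\delta'$, $\delta'>0$, when $b/(d+2c)$ is below an absolute constant. We do not settle the exact rate when fecundity and mutation size are both large.

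The plan of combining monotonicity in the size, monotonicity in the death rate and an ordering of stationary laws comes from \citet{Coron}, as does the use of complex parameters. Computing weak-selection terms from samples of two or three genes is classical \citep{Rousset,LL}. The new ingredients are the coordinates of Lemma \ref{l:sample}, the maximum principle of Lemma \ref{l:max}, and the uniform estimate of Proposition \ref{p:small}.

\section{Presentation of the model}\label{s:model}

A population is a triple $z=(k,m,n)$ giving the numbers of individuals with genotypes $AA$, $Aa$ and $aa$. Its size is $N=k+m+n\geqslant2$. Births occur at total rate $bN$, where $b>0$. At a birth, two distinct parents are drawn uniformly, and each transmits one of its two genes, chosen uniformly. If $N\geqslant3$, an individual dies at rate
\[
d_N,\qquad d_N+\delta,\qquad d_N+\delta'
\]
according as it carries $0$, $1$ or $2$ copies of $a$. These rates are assumed positive. Nobody dies when $N=2$, and we set $d_2=0$. We call $\bd=(d_N)_{N\geqslant3}$ the mortality profile, and we always assume that it is \emph{admissible}:
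\[
d_N>0\quad(N\geqslant3),\qquad \liminf_{N\to\infty}d_N>b .
\]
The model of \citet{Coron} is the \emph{logistic} case $d_N=d+c(N-1)$, with $c>0$ and $d\geqslant0$.

Let $Qf(z)$ be the mean of $f$ after one birth, and $Pf(z)$ its mean after the removal of a uniformly chosen individual. The neutral process ($\delta=\delta'=0$) has generator
\[
Lf=bN(Qf-f)+Nd_N(Pf-f).
\]
Its size is a birth-and-death process with reversible law
\begin{equation}\label{e:l}
l(N)=l(2)\,\frac2N\prod_{j=3}^N\frac b{d_j},\qquad N\geqslant2 .
\end{equation}
Let $\Gamma_A=\{m=n=0\}$, $\Gamma_a=\{k=m=0\}$ and $\Gamma=\Gamma_A\cup\Gamma_a$. The fixation probability $u(z)$ is the probability of reaching $\Gamma_a$ from $z$. The \emph{substitution rate} is
\begin{equation}\label{e:tau}
\tau=\sum_{N\geqslant2}N\,l(N)\,u(N-1,1,0).
\end{equation}
In the logistic case, this is the rate at which mutations fix in the limit of rare mutations, up to a constant factor \citep[Theorem 5.1]{Coron}. We use only the definition \eqref{e:tau}. Note that $\tau$ is unchanged when all rates are multiplied by the same constant.

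A function is called \emph{subexponential} if it is $O(\theta^N)$ for every $\theta>1$. Inequalities between vectors, matrices or profiles are entrywise. We will need the following standard drift estimate.

\begin{lem}\label{l:drift}
Let $E$ be a set whose points have a size $N\geqslant2$, with finitely many points of each size. Let $\Pi$ be a substochastic matrix on $E$ that leads from size $N$ only to sizes $N+1$ and $N-1$, with total probabilities at most $b/(b+d_N)$ and $d_N/(b+d_N)$. Assume that, from every point, the chain is eventually killed with positive probability. Then for every $\theta>1$ close enough to $1$ there are $\lambda<1$, $C<\infty$ and a function $\omega$ such that
\[
\theta^N\leqslant\omega\leqslant C\theta^N,\qquad \Pi\omega\leqslant\lambda\omega .
\]
Consequently, if $f$ is subexponential, $\sum_{j\geqslant0}\Pi^jf$ is the unique subexponential solution of $g=\Pi g+f$. It is nonnegative if $f$ is.
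\end{lem}

\begin{proof}
Choose $q\in(0,1/2)$ and a finite set $E_0$ such that $b/(b+d_N)\leqslant q$ outside $E_0$. If $1<\theta<(1-q)/q$, then $\lambda_0=q\theta+(1-q)/\theta<1$, and $\Pi\theta^N\leqslant\lambda_0\theta^N+C_0\one_{E_0}$ for some $C_0$. The points of $E_0$ are transient, so $\chi=\sum_j\Pi^j\one_{E_0}$ is bounded. The function $\omega=\theta^N+C_0\chi$ is at most $C\theta^N$ and satisfies $\Pi\omega\leqslant\omega-(1-\lambda_0)\theta^N$, which proves the first claim. Thus $\Pi$ is a strict contraction for the norm $\sup|f|/\omega$, and the second claim follows.
\end{proof}

\section{Fixation probabilities}\label{s:fix}

\subsection{The Dirichlet problems}

Let $p=(m+2n)/(2N)$ be the frequency of $a$, and set
\[
V=\frac{km+mn+4kn}{N(N-1)},\qquad W=\frac{m(k-n)}{N(N-1)} .
\]
The next proposition adapts results of \citet{Coron} to general profiles and to $\tau$.

\begin{prop}\label{p:an}
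Let $(e_N)$ be a bounded real sequence. For the profile $(d_N+he_N)$, the quantities $u(z)$ and $\tau$ are analytic functions of $(h,\delta,\delta')$ near the origin, and the series \eqref{e:tau} may be differentiated term by term. At the origin, $u=p$, and $v=-\partial_\delta u$ and $v'=-\partial_{\delta'}u$ are the unique subexponential functions that vanish on $\Gamma$ and satisfy
\begin{equation}\label{e:dir}
Lv=-\tfrac12\one_{N\geqslant3}W,\qquad Lv'=-\tfrac14\one_{N\geqslant3}(V-W).
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi$ be the transition matrix of the jump chain restricted to the complement of $\Gamma$, and let $\pi$ be the probability of jumping into $\Gamma_a$. Then $u=\sum_j\Pi^j\pi$ outside $\Gamma$. At the origin, Lemma \ref{l:drift} applies to $\Pi$. Fix $\theta$ as in that lemma.

Since $\inf_{N\geqslant3}d_N>0$, complex parameters of modulus at most $\eta$ multiply every jump probability by $1+O(\eta)$, uniformly in the state. For small $\eta$ the series for $u$ therefore converges uniformly in the parameters, and $|u|\leqslant C\theta^N$. The products in \eqref{e:l} are $O(\rho^N)$ for some $\rho<1$, also uniformly. Taking $\theta<1/\rho$ gives the claims about $\tau$. By Cauchy's estimates, $v$ and $v'$ are subexponential.

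As $Qp=Pp=p$, we have $u=p$ at the origin. Moreover,
\[
m\big(p(k,m-1,n)-p(z)\big)=-\tfrac12W,\qquad n\big(p(k,m,n-1)-p(z)\big)=-\tfrac14(V-W).
\]
Differentiating the harmonic equation for $u$ gives \eqref{e:dir}. Uniqueness follows from Lemma \ref{l:drift}.
\end{proof}

\subsection{Sampling genes}

Give the value $+1$ to a gene $A$ and $-1$ to a gene $a$. Sample individuals uniformly without replacement, and let $\sigma_i,\sigma_i'$ be the values of the genes of the $i$-th one, in random order. Define
\begin{align*}
H&=\tfrac12\E(1-\sigma_1\sigma_1'),& J&=\tfrac12\E(1-\sigma_1\sigma_2),\\
W&=\tfrac12(\E\sigma_1-\E\sigma_1\sigma_1'\sigma_2),& U&=\tfrac12(\E\sigma_1-\E\sigma_1\sigma_2\sigma_3),
\end{align*}
with the convention $U=W$ when $N=2$. This $W$ is the one defined above, and $V=2J-H$. Also $H=m/N$ and, for $N\geqslant3$,
\[
U=\frac{(k-n)\big(N^2-(k-n)^2-3m\big)}{2N(N-1)(N-2)} .
\]
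The four functions vanish on $\Gamma$ and equal $1/N$ at $(N-1,1,0)$. They are invariant under $P$, except for $U$ at $N=3$. Introduce the row vectors
\[
\bx=(2J-H,\;H-J),\qquad \by=(2U-W,\;W-U).
\]
With $q_N=1/(N(N+1))$ and $\kappa\in\{2,4\}$, set
\[
K_N^{(\kappa)}=q_N\begin{pmatrix}\kappa&-1\\-(N+\kappa-2)&N+\kappa-2\end{pmatrix},\qquad B_N^{(\kappa)}=I-K_N^{(\kappa)} .
\]

\begin{lem}\label{l:sample}
At every state of size $N\geqslant2$, we have $Q\bx=\bx B_N^{(2)}$ and $Q\by=\by B_N^{(4)}$.
\end{lem}

\begin{proof}
Write $q=q_N$. We first show that
\begin{align*}
QH&=(1-Nq)H+NqJ,& QJ&=(1-2q)J+qH,\\
QW&=(1-Nq)W+(N-2)qU,& QU&=(1-6q)U+3qW .
\end{align*}
Take the sample after a birth, and trace the genes of the newborn back to its parents. A given sampled individual is the newborn with probability $Nq$. The two genes of the newborn come from distinct individuals, which gives $QH$.

In $J$, one sampled gene is traced into the other sampled individual with probability $2q$. It is then equally likely to be the gene sampled there, which contributes $0$, or the other gene, which contributes $H$. In $U$, the corresponding probability is $6q$, and the contributions are $0$ and $W$. Here we use that $\E\sigma_1=1-2p$ is preserved by $Q$.

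For $W$, the second individual is a newborn whose sampled gene comes from the first with probability $q$, and this contributes $0$. The first individual is a newborn child of the second with probability $2q$, and this contributes $0$ or $W$ with equal chances. It is a newborn with two unsampled parents with probability $(N-2)q$, and this contributes $U$. All other cases contribute $W$.

At $N=2$ the coefficients of $U$ vanish, so our convention plays no role. Taking linear combinations gives
\begin{align*}
Qx_1&=(1-2q)x_1+Nq\,x_2,& Qx_2&=q\,x_1+(1-Nq)x_2,\\
Qy_1&=(1-4q)y_1+(N+2)q\,y_2,& Qy_2&=q\,y_1+(1-(N+2)q)y_2 .\qedhere
\end{align*}
\end{proof}

\subsection{Deviation from the neutral case}

For a sequence of column vectors $\xi_N=(\xi_{N,1},\xi_{N,2})^{\top}$, $N\geqslant2$, let
\[
(\cL_\kappa\xi)_N=bN\big(B_N^{(\kappa)}\xi_{N+1}-\xi_N\big)+Nd_N(\xi_{N-1}-\xi_N).
\]
The matrix $B_N^{(\kappa)}$ is substochastic, its entries are positive, and its first row has sum less than $1$. So $\cL_\kappa$ generates a killed chain, which we call the \emph{labelled chain}. It consists of the neutral size process and a label in $\{1,2\}$, updated by $B_N^{(\kappa)}$ at each birth from size $N$. Lemma \ref{l:drift} applies to its jump chain. Hence there are unique subexponential solutions $\alpha$ and $\beta$ of
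\begin{equation}\label{e:ab}
\cL_2\alpha=-\one_{N\geqslant3}\binom10,\qquad \cL_4\beta=-\one_{N\geqslant3}\binom12,
\end{equation}
and they are nonnegative. We also set
\[
\gamma_N=R\alpha_N-\beta_N,\qquad R=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]

\begin{thm}\label{t:fix}
For every $b>0$, every admissible profile and every state $z$,
\[
u(z)=p(z)-\delta v(z)-\delta'v'(z)+O(\delta^2+\delta'^2),
\]
where
\[
v=\tfrac12\,\by\beta_N,\qquad v'=\tfrac14\,(\bx\alpha_N-\by\beta_N).
\]
In particular,
\begin{equation}\label{e:single}
Nv(N-1,1,0)=\tfrac12\beta_{N,1},\qquad Nv'(N-1,1,0)=\tfrac14\gamma_{N,1}.
\end{equation}
Both quantities in \eqref{e:single} are positive, strictly increasing in $N$, and nonincreasing in $\bd$.
\end{thm}

The last assertion rests on the following proposition, proved in Section \ref{s:proof}.

\begin{prop}\label{p:mono}
Each coordinate of $\alpha_N$, $\beta_N$ and $\gamma_N$ is positive, strictly increasing in $N\geqslant2$, and nonincreasing in $\bd$.
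\end{prop}

\begin{proof}[Proof of Theorem \ref{t:fix}]
By Lemma \ref{l:sample} and invariance under $P$,
\begin{align*}
L(\bx\alpha_N)&=\bx(\cL_2\alpha)_N=-\one_{N\geqslant3}V,\\
L(\by\beta_N)&=\by(\cL_4\beta)_N=-\one_{N\geqslant3}W .
\end{align*}
In the second line, the case $N=3$ needs a check. Equation \eqref{e:ab} gives $\beta_2=B_2^{(4)}\beta_3$, and both columns of $B_2^{(4)}$ are proportional to $(1,2)^\top$. Thus $\by\beta_2$ is a multiple of $W$, which is invariant under $P$.

The proposed $v$ and $v'$ therefore solve \eqref{e:dir}. They are subexponential and vanish on $\Gamma$, so Proposition \ref{p:an} gives the expansion. At $(N-1,1,0)$ we have $\bx=\by=(1/N,0)$, which gives \eqref{e:single}. Proposition \ref{p:mono} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{p:mono}}\label{s:proof}

\subsection{A maximum principle for increments}

Each row of $K_N^{(\kappa)}$ depends on $N$ only through a scalar factor. More precisely, $D_NK_N^{(\kappa)}=S$, where
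\[
D_N=\begin{pmatrix}N(N+1)&0\\0&\dfrac{N(N+1)}{N+\kappa-2}\end{pmatrix},\qquad S=\begin{pmatrix}\kappa&-1\\-1&1\end{pmatrix}.
\]
This yields a closed equation for the increments $\Delta_N=\xi_{N+1}-\xi_N$.

\begin{lem}\label{l:max}
Let $\xi$ be a subexponential solution of $\cL_\kappa\xi=-f$, and put $g_N=D_Nf_N/N$. Suppose that both coordinates of $g_N$ are nondecreasing in $N\geqslant2$, and that one of them is strictly increasing. Then both coordinates of $\xi_N$ are strictly increasing.
\end{lem}

\begin{proof}
Multiplying the equation by $D_N/N$ gives
\[
D_N(b\Delta_N-d_N\Delta_{N-1})=bS\xi_{N+1}-g_N,\qquad N\geqslant2,
\]
where the term containing $d_2$ is absent. Subtract the equation at $N-1$ from the equation at $N$. For $N\geqslant3$ we obtain
\begin{equation}\label{e:inc}
(d_ND_N+bD_{N-1})\Delta_{N-1}=b(D_N-S)\Delta_N+d_{N-1}D_{N-1}\Delta_{N-2}+g_N-g_{N-1}.
\end{equation}
The matrix on the left is diagonal with positive diagonal entries, and all entries of $D_N-S$ are positive. As in Kato's inequality, we may therefore pass to the negative parts $\Delta^-_N=\max(-\Delta_N,0)$:
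\[
(d_ND_N+bD_{N-1})\Delta^-_{N-1}\leqslant b(D_N-S)\Delta^-_N+d_{N-1}D_{N-1}\Delta^-_{N-2}.
\]
Add the two coordinates and use $(1,1)S=(\kappa-1,0)\geqslant0$. This shows that
\[
\nu_N=(1,1)D_N\big(b\Delta^-_N-d_N\Delta^-_{N-1}\big)
\]
is nondecreasing in $N\geqslant2$. Since $d_2=0$, we have $\nu_2\geqslant0$, and hence $\nu_N\geqslant0$ for all $N$.

Now put $\mu_N=(1,1)D_N\Delta_N^-$. As $D_N\geqslant D_{N-1}$, the inequality $\nu_N\geqslant0$ implies $b\mu_N\geqslant d_N\mu_{N-1}$. If some $\mu_N$ were positive, admissibility would force $\mu$ to grow exponentially, which is impossible. Hence $\Delta_N\geqslant0$ for all $N$.

All terms on the right of \eqref{e:inc} are now nonnegative. If the $i$-th coordinate of $g$ is strictly increasing, then $\Delta_{N,i}>0$ for all $N\geqslant2$. The off-diagonal entries of $D_N-S$ equal $1$, so \eqref{e:inc} shows that the other coordinate is positive too.
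\end{proof}

\subsection{Dependence on the population size}

For $\alpha$ and $\beta$, the sequences $g$ of Lemma \ref{l:max} are respectively
\[
\one_{N\geqslant3}\binom{N+1}{0}\qquad\text{and}\qquad \one_{N\geqslant3}\binom{N+1}{2(N+1)/(N+2)} .
\]
So $\alpha$ and $\beta$ are strictly increasing. To treat $\gamma$, we need one more inequality.

\begin{lem}\label{l:cone}
For all $N\geqslant2$, we have $2\alpha_{N,2}\leqslant3\alpha_{N,1}$.
\end{lem}

\begin{proof}
The convex cone $\{0\leqslant2\xi_2\leqslant3\xi_1\}$ is generated by $(1,0)^\top$ and $(2,3)^\top$. The matrix $B^{(2)}_N$ maps these vectors to $(1-2q_N,Nq_N)^\top$ and $(2-q_N,3-Nq_N)^\top$. Both images lie in the cone for $N\geqslant2$. Hence every term of the series for $\alpha$ given by Lemma \ref{l:drift} takes its values in the cone.
\end{proof}

A direct computation gives
\[
B_N^{(4)}R-RB_N^{(2)}=-q_N\begin{pmatrix}0&0\\2N-2&4\end{pmatrix}.
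\]
Since $R(1,0)^\top=(1,2)^\top$, it follows from \eqref{e:ab} that
\begin{equation}\label{e:gamma}
(\cL_4\gamma)_N=-\frac b{N+1}\binom{0}{(2N-2)\alpha_{N+1,1}+4\alpha_{N+1,2}} .
\end{equation}
The corresponding sequence $g$ has first coordinate $0$ and second coordinate
\[
g_{N,2}=b\,\frac{(2N-2)\alpha_{N+1,1}+4\alpha_{N+1,2}}{N+2}.
\]
For $N\geqslant3$,
\begin{multline*}
\frac{g_{N,2}-g_{N-1,2}}b=\frac{(2N-2)(\alpha_{N+1,1}-\alpha_{N,1})+4(\alpha_{N+1,2}-\alpha_{N,2})}{N+2}\\
+\frac{6\alpha_{N,1}-4\alpha_{N,2}}{(N+1)(N+2)} .
\end{multline*}
This is positive, because $\alpha$ is strictly increasing and by Lemma \ref{l:cone}. Lemma \ref{l:max} then shows that $\gamma$ is strictly increasing.

By \eqref{e:gamma} and Lemma \ref{l:drift}, $\gamma$ is nonnegative, as are $\alpha$ and $\beta$. The three sequences are therefore positive for $N\geqslant3$. They are also positive at $N=2$, since each satisfies $\xi_2\geqslant B_2^{(\kappa)}\xi_3$.

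\subsection{Dependence on the death rates}

Let $\tilde\bd\geqslant\bd$, and mark with a tilde the objects associated with $\tilde\bd$. Let $\xi$ be one of $\alpha,\beta,\gamma$, and write its equation as $\cL_\kappa\xi=-f$. Then
\[
\big(\tilde\cL_\kappa(\xi-\tilde\xi)\big)_N=-(f_N-\tilde f_N)-N(\tilde d_N-d_N)\Delta_{N-1}.
\]
By Lemma \ref{l:drift}, $\xi\geqslant\tilde\xi$ as soon as $f\geqslant\tilde f$. For $\alpha$ and $\beta$ we have $f=\tilde f$. For $\gamma$, the inequality $f\geqslant\tilde f$ follows from \eqref{e:gamma} and $\alpha\geqslant\tilde\alpha$. This proves Proposition \ref{p:mono}.\qed

\section{Mutational scale: the extinction vortex}\label{s:vortex}

\subsection{The vortex for every fecundity}

Write $\bar\xi=\sum_Nl(N)\xi_{N,1}$. By Proposition \ref{p:an} and \eqref{e:single},
\[
\tau=\tau_1+O(\delta^2+\delta'^2),\qquad \tau_1=\tfrac12-\delta\Lambda-\delta'\Lambda',
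\]
where $\Lambda=\bar\beta/2$ and $\Lambda'=\bar\gamma/4$ are positive.

\begin{thm}\label{t:first}
Let $b>0$ be arbitrary.
\begin{itemize}
\item[(i)] If $\tilde\bd\geqslant\bd$ and $\tilde\bd\neq\bd$, then $\tilde\Lambda<\Lambda$ and $\tilde\Lambda'<\Lambda'$. Hence $\tilde\tau_1>\tau_1$ for all $\delta,\delta'\geqslant0$, not both zero.
\item[(ii)] In the logistic model, $\partial_d\Lambda<0$ and $\partial_d\Lambda'<0$ for all $c>0$ and $d\geqslant0$.
\item[(iii)] If $\delta<0$, then for every $\delta'$ there are admissible profiles $\tilde\bd\geqslant\bd$ such that $\tilde\tau_1<\tau_1$.
\end{itemize}
\end{thm}

Thus, among mutations with $\delta'\geqslant0$, the rate $\tau_1$ is nondecreasing in the mortality profile if and only if $\delta\geqslant0$.

\begin{proof}[Proof of (i) and (ii)]
By \eqref{e:l}, the ratio $l/\tilde l$ is nondecreasing and not constant. Therefore $\tilde l([2,N])\geqslant l([2,N])$ for all $N$, and $\tilde l(2)>l(2)$. Let $\xi$ be $\beta$ or $\gamma$. Proposition \ref{p:mono} and a summation by parts give
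\begin{align*}
\sum_Nl(N)\xi_{N,1}-\sum_N\tilde l(N)\tilde\xi_{N,1}
&\geqslant\sum_{N\geqslant2}\Delta_{N,1}\big(\tilde l([2,N])-l([2,N])\big)\\
&\geqslant\Delta_{2,1}\big(\tilde l(2)-l(2)\big)>0 .
\end{align*}
This is (i). In the logistic model, take $\tilde d_N=d_N+h$, divide by $h$ and let $h\downarrow0$. The derivatives exist by Proposition \ref{p:an}, and we get $-\partial_d\bar\xi\geqslant\Delta_{2,1}\,\partial_dl(2)$. Finally $\partial_dl(2)>0$, because $1/l(2)=\sum_N\frac2N\prod_{j=3}^Nb/d_j$.
\end{proof}

\subsection{Overdominant mutations}

\begin{proof}[Proof of Theorem \ref{t:first} (iii)]
By scaling we may take $b=1$. Let $d_N=2$ for all $N\geqslant3$. Then $l(N)$ is proportional to $2^{-N}/N$, so $l([N,\infty))\leqslant2l(N)$ and $l([N,\infty))\sim2l(N)$. We claim that, for both $\xi=\alpha$ and $\xi=\beta$,
\begin{equation}\label{e:asym}
-\frac{\partial\bar\xi}{\partial d_M}\sim2\,l(M)\log M\qquad(M\to\infty).
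\end{equation}
Since $\bar\gamma=\bar\alpha-\bar\beta$, this gives $\partial\tau_1/\partial d_M=(\delta+o(1))\,l(M)\log M$, which proves (iii). We drop $\kappa$ from the notation.

Start the labelled chain with size law $l$ and label $1$. Let $l(N)\phi_N$ be the row vector of the mean times it spends at $(N,1)$ and $(N,2)$. If $d_M$ is raised by $h$, then $\cL(\xi-\tilde\xi)=-hM\tilde\Delta_{M-1}\one_{N=M}$. Moreover, $\tilde\xi\to\xi$ as $h\to0$, by the argument of Proposition \ref{p:an}. Differentiating \eqref{e:l} as well, we obtain
\begin{equation}\label{e:der}
-\frac{\partial\bar\xi}{\partial d_M}=\frac12\sum_{N\geqslant M}l(N)(\xi_{N,1}-\bar\xi)+Ml(M)\,\phi_M\Delta_{M-1}.
\end{equation}

We first estimate $\xi$. The mean time for the size to go from $N$ to $2$ is $\sum_{j=3}^Nl([j,\infty))/(2jl(j))=O(\log N)$. Hence $\xi_N=O(\log N)$. The equation $\cL\xi=-f$ reads $2\Delta_{N-1}-\Delta_N=f_N/N-K_N\xi_{N+1}$, so that
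\[
\Delta_{N-1}=\sum_{j\geqslant N}2^{N-j-1}\big(f_j/j-K_j\xi_{j+1}\big),\qquad N\geqslant3 .
\]
The rows of $K_j$ are $O(j^{-2})$ and $O(j^{-1})$, and $f_{j,1}=1$. Therefore
\begin{equation}\label{e:xi}
\Delta_{N,1}\sim1/N,\qquad \xi_{N,1}\sim\log N,\qquad \Delta_{N,2}=O(N^{-1}\log N).
\end{equation}

We next estimate $\phi$. The mean number of jumps of the labelled chain is finite, by Lemma \ref{l:drift}. For each label, balance the entries into and the exits from the sizes at least $N$. Since $(N-1)l(N-1)=2Nl(N)$, this gives, for $N\geqslant3$,
\begin{equation}\label{e:phi}
\phi_N=\phi_{N-1}B_{N-1}+\frac1{2Nl(N)}\sum_{j\geqslant N}l(j)\big((1,0)-j\phi_jK_j\big).
\end{equation}
Let $s_N=\phi_{N,1}+\phi_{N,2}$. The coordinates of $\phi_jK_j$ add up to $(\kappa-1)q_j\phi_{j,1}\geqslant0$. So \eqref{e:phi} gives first $s_N\leqslant s_{N-1}+1/N$, whence $s_N=O(\log N)$, and then
\[
s_N-s_{N-1}=\frac{l([N,\infty))}{2Nl(N)}+O(N^{-2}\log N)\sim\frac1N .
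\]
The second coordinate of \eqref{e:phi} gives $\phi_{N,2}\leqslant(1-1/N)\phi_{N-1,2}+O(N^{-2}\log N)$. Multiplying by $N$ and summing, we get $\phi_{N,2}=O(N^{-1}\log^2N)$. Hence $\phi_{N,1}\sim\log N$.

Together with \eqref{e:xi}, these estimates show that each of the two terms of \eqref{e:der} is equivalent to $l(M)\log M$. This proves \eqref{e:asym}.
\end{proof}

\subsection{The exact rate in the logistic model}

We now consider $\tau$ itself, and write it as $\tau(d,\delta,\delta')$.

\begin{thm}\label{t:exact}
In the logistic model, let $(\delta,\delta')\neq(0,0)$.
\begin{itemize}
\item[(i)] For all $b,c>0$ there is $\varepsilon>0$, depending only on $b/c$, such that $\partial_d\tau>0$ whenever $d\geqslant0$ and $0\leqslant\delta,\delta'\leqslant\varepsilon(d+2c)$.
\item[(ii)] There is an absolute constant $\varepsilon_0>0$ such that $\partial_d\tau>0$ whenever $b\leqslant\varepsilon_0(d+2c)$ and $0\leqslant\delta\leqslant\delta'$.
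\end{itemize}
\end{thm}

The proof compares $\tau$ with its limit as $b\to0$. With $r=d+2c$, this limit is
\begin{equation}\label{e:tau0}
\tau_0(r,\delta,\delta')=\frac1{2+\zeta(r)/r},\qquad \zeta(r)=\frac{(4\delta+3\delta')r+2\delta^2+\delta\delta'+\delta'^2}{3r+\delta}.
\end{equation}
The following estimate is uniform in the size of the mutation. It is proved in Appendix \ref{s:app}.

\begin{prop}\label{p:small}
There are absolute constants $\eta,C>0$ with the following property. Let $d+2c=1$, $b\leqslant\eta$ and $0\leqslant\delta_0\leqslant\delta_0'$. Then
\[
\Psi(h,\delta,\delta')=\frac{\tau(d+h,\delta,\delta')}{\tau_0(1+h,\delta,\delta')}-1
\]
extends analytically to the polydisc $|h|,|\delta-\delta_0|,|\delta'-\delta_0'|<\eta$, and $|\Psi|\leqslant Cb$ there.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:exact}]
First scale so that $d+2c=1$. Suppose that $(\delta,\delta')$ lies in
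\[
\mathcal R=\{0\leqslant\delta\leqslant\delta'\}\cup[0,\eta/2]^2 .
\]
Since $3(2\delta^2+\delta\delta'+\delta'^2)\geqslant\delta(4\delta+3\delta')$, the function $\zeta$ is nonincreasing. Its limit at infinity is at least $\delta+\delta'$. Hence, at $r=1$,
\[
\partial_r\log\tau_0=\frac{\zeta-\partial_r\zeta}{2+\zeta}\geqslant\frac{\zeta}{2+\zeta}\geqslant\frac13\min(1,\delta+\delta').
\]
On the other hand, $\Psi(h,0,0)=0$, because both rates equal $1/2$ in the neutral case. Apply Cauchy's estimates in the polydisc with $(\delta_0,\delta_0')=(0,0)$ if $\delta,\delta'\leqslant\eta/2$, and in the one with $(\delta_0,\delta_0')=(\delta,\delta')$ otherwise. This gives
\[
|\partial_h\Psi(0,\delta,\delta')|\leqslant C'b\min(1,\delta+\delta'),
\]
with $C'$ absolute. As $\log\tau=\log\tau_0+\log(1+\Psi)$, there is an absolute $\varepsilon_0>0$ such that $\partial_d\tau>0$ on $\mathcal R\setminus\{(0,0)\}$ when $b\leqslant\varepsilon_0$. This proves (ii). It also proves (i) in the range $d+2c\geqslant b/\varepsilon_0$, for any $\varepsilon\leqslant\eta/2$.

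Now fix $b$ and $c$. The remaining values of $d$ lie in the compact interval $[0,b/\varepsilon_0]$. By Proposition \ref{p:an} with $e_N=1$, and by compactness,
\[
\partial_d\tau=-\delta\,\partial_d\Lambda-\delta'\partial_d\Lambda'+O(\delta^2+\delta'^2)
\]
uniformly on this interval. The functions $-\partial_d\Lambda$ and $-\partial_d\Lambda'$ are continuous, and positive by Theorem \ref{t:first} (ii). They are therefore bounded below by a positive constant, and (i) follows. By scaling, $\varepsilon$ depends only on $b/c$.
\end{proof}

After $j$ fixations the natural death rate is $d+j\delta'$. The mean time to the next fixation is then proportional to $T_j=1/\tau(d+j\delta',\delta,\delta')$, and Theorem \ref{t:exact} gives the following.

\begin{cor}
Let $b,c,\delta'>0$ and $d\geqslant0$. If $0\leqslant\delta,\delta'\leqslant\varepsilon(d+2c)$, the whole sequence $(T_j)$ is strictly decreasing. If $0\leqslant\delta\leqslant\delta'$, with no bound on $\delta'$, it is strictly decreasing from the first $j$ such that $d+j\delta'+2c\geqslant b/\varepsilon_0$.
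\end{cor}

Some condition on $\delta$ is needed even in the logistic model. Indeed, Proposition \ref{p:small} and \eqref{e:tau0} show that $r^2\partial_d\tau_1\to(4\delta+3\delta')/12$ as $b/r\to0$, and this limit is negative under strong overdominance.

We expect that $\partial_d\tau>0$ for all $b,c>0$ and $d\geqslant0$ whenever $0\leqslant\delta\leqslant\delta'$ and $\delta'>0$. We have not proved this when both $b>\varepsilon_0(d+2c)$ and $\delta'>\varepsilon(d+2c)$.

\appendix
\section{Proof of Proposition \ref{p:small}}\label{s:app}

Here $C$ and the implied constants are absolute, and $\eta$ is taken small enough. Since $d+2c=1$, we have $d_3=1$ and $1\leqslant d_N\leqslant d_{N+1}\leqslant\frac32d_N$ for $N\geqslant3$.

Let $\Pi$ and $\pi$ be as in the proof of Proposition \ref{p:an}, with parameters in the polydisc. Let $\Pi_0$ and $\pi_0$ be the same objects for the chain in which births are suppressed at sizes $N\geqslant3$. Put $\rho_0=1$, $\rho_1=1+\delta_0$ and $\rho_2=1+\delta_0'$, so that $\rho_0\leqslant\rho_1\leqslant\rho_2$. At the centre of the polydisc, an individual with $i$ copies of $a$ dies at rate $d_N-1+\rho_i$, which lies between $\max(d_N,\rho_i)$ and $d_N\rho_i$. Elsewhere in the polydisc, each death rate is multiplied by $1+O(\eta)$. The same is then true of each entry of $\Pi_0$ and $\pi_0$.

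\medskip\noindent\textbf{A weighted norm.}
Attach the number $\rho_i$ to each individual with $i$ copies of $a$. List these numbers in the population $z$ as $\rho_{(1)}\leqslant\rho_{(2)}\leqslant\cdots$, and set
\[
\psi(z)=\frac{\rho_{(1)}\rho_{(2)}}{\rho_2^2},\qquad \omega(z)=\psi(z)\prod_{j=3}^N(12\,d_j),\qquad \|f\|=\sup_{z\notin\Gamma}\frac{|f(z)|}{\omega(z)} .
\]
Note that $\psi=1$ on $\Gamma_a$, and that a birth never increases $\psi$.

A death changes $\psi$ only if it strikes the individual of rank $j=1$ or $2$, and it then multiplies $\psi$ by $\rho_{(3)}/\rho_{(j)}$. At the centre, and with births suppressed, this death has probability at most $d_N\rho_{(j)}/\rho_{(3)}$. So the mean of $\psi$ after a death is at most $(1+2d_N)\psi\leqslant3d_N\psi$. It follows that, throughout the polydisc,
\begin{equation}\label{e:rows}
\sum_{z'}|\Pi_0(z,z')|\,\frac{\omega(z')}{\omega(z)}\leqslant
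\begin{cases}1/2&\text{if }N\geqslant3,\\12&\text{if }N=2,\end{cases}
\qquad\text{and}\qquad\|\pi_0\|\leqslant1 .
\end{equation}
Restoring births at sizes $N\geqslant3$ multiplies the death probabilities by $1+O(b)$. It also adds transitions of total modulus $O(b/d_N)$, along which $\omega$ is multiplied by at most $12d_{N+1}\leqslant18d_N$. Hence
\begin{equation}\label{e:pert}
\|\Pi-\Pi_0\|\leqslant Cb,\qquad \|\pi-\pi_0\|\leqslant Cb .
\end{equation}

\medskip\noindent\textbf{Inverting $I-\Pi$.}
Let $E_0$ be the set of the twelve states outside $\Gamma$ with $N\leqslant3$. The chain $\Pi_0$ leaves $E_0$ only by absorption. Work first at the centre. At size $2$, the newborn has the fewest possible copies of $a$ with probability at least $1/4$. At size $3$, an individual with the most copies dies with probability at least $1/3$. Two such steps send
\[
(0,1,1)\mapsto(0,2,0),\quad(0,2,0)\mapsto(1,1,0),\quad(1,0,1)\mapsto(1,1,0),\quad(1,1,0)\mapsto(2,0,0).
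\]
So absorption occurs within seven steps with probability at least $4^{-7}$.

Let $\Pi_{00}$ be the restriction of $\Pi_0$ to $E_0$. For small $\eta$, the absolute row sums of $\Pi_{00}^7$ are at most $1-4^{-8}$ throughout the polydisc. The eigenvalues of $\Pi_{00}$ thus stay uniformly away from $1$, and $|\det(I-\Pi_{00})|\geqslant1/C$. Conjugation by the diagonal matrix $\omega$ preserves this determinant and, by \eqref{e:rows}, makes all entries bounded. Cramer's rule gives $\|(I-\Pi_{00})^{-1}\|\leqslant C$.

Outside $E_0$, the rows in \eqref{e:rows} are at most $1/2$. Solving first on $E_0$ and then on its complement, we get $\|(I-\Pi_0)^{-1}\|\leqslant C$. By \eqref{e:pert}, $I-\Pi$ is invertible for $b\leqslant\eta$. The functions $u=(I-\Pi)^{-1}\pi$ and $u_0=(I-\Pi_0)^{-1}\pi_0$ are analytic in the parameters, and
\begin{equation}\label{e:uu}
\|u\|\leqslant C,\qquad \|u-u_0\|\leqslant Cb .
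\end{equation}
For real parameters, the fixation probability has finite norm and solves $u=\Pi u+\pi$, so it coincides with this $u$.

\medskip\noindent\textbf{Computing $u_0$.}
Put $r_0=1+h$, $r_1=r_0+\delta$ and $r_2=r_0+\delta'$. Started from $(1,1,0)$ and observed at size $2$, the chain $\Pi_0$ is a nearest-neighbour walk on
\[
(2,0,0),\quad(1,1,0),\quad(0,2,0),\quad(0,1,1),\quad(0,0,2).
\]
At the three interior states, the probabilities of moving left and right are
\[
\Big(\tfrac{r_1}{2(2r_0+r_1)},\tfrac{r_0}{2(r_0+2r_1)}\Big),\quad
\Big(\tfrac{r_1}{2(r_0+2r_1)},\tfrac{r_1}{2(2r_1+r_2)}\Big),\quad
\Big(\tfrac{r_2}{2(2r_1+r_2)},\tfrac{r_1}{2(r_1+2r_2)}\Big).
\]
The gambler's ruin formula, which extends analytically to the polydisc, gives
\[
2u_0(1,1,0)=\frac{r_0(2r_0+r_1)}{r_0^2+r_0r_1+2r_1^2+r_1r_2+r_2^2}=\tau_0(r_0,\delta,\delta').
\]
As $r_i=\rho_i(1+O(\eta))$, we deduce that $|\tau_0|\geqslant\rho_1/(C\rho_2^2)=\psi(1,1,0)/C$.

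\medskip\noindent\textbf{Conclusion.}
For the profile $(d_N+h)$, equation \eqref{e:l} gives $l(2)=1+O(b)$ and $|Nl(N)|\leqslant C(2b)^{N-2}/\prod_{j=3}^Nd_j$. Since $\psi(N-1,1,0)\leqslant\psi(1,1,0)$, the bounds \eqref{e:uu} give
\[
|Nl(N)\,u(N-1,1,0)|\leqslant C(24b)^{N-2}\psi(1,1,0).
\]
The series \eqref{e:tau} therefore converges uniformly on the polydisc. Its terms with $N\geqslant3$ add up to $O(b)\psi(1,1,0)$, and by \eqref{e:uu} its first term is $\tau_0+O(b)\psi(1,1,0)$. Hence $|\tau-\tau_0|\leqslant Cb|\tau_0|$.\qed

\begin{thebibliography}{99}
\bibitem[Abu Awad and Coron(2018)]{AC} D. Abu Awad and C. Coron. Effects of demographic stochasticity and life-history strategies on times and probabilities to fixation. \emph{Heredity} 121, 374--386, 2018.
\bibitem[Champagnat and Lambert(2007)]{CL} N. Champagnat and A. Lambert. Evolution of discrete populations and the canonical diffusion of adaptive dynamics. \emph{Ann. Appl. Probab.} 17, 102--155, 2007.
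\bibitem[Coron(2014)]{Coron} C. Coron. Stochastic modeling of density-dependent diploid populations and the extinction vortex. \emph{Adv. Appl. Probab.} 46, 446--477, 2014. arXiv:1207.4920.
\bibitem[Coron(2016)]{Coron16} C. Coron. Slow-fast stochastic diffusion dynamics and quasi-stationarity for diploid populations with varying size. \emph{J. Math. Biol.} 72, 171--202, 2016.
\bibitem[Coron et al.(2013)]{CMPR} C. Coron, S. M\'el\'eard, E. Porcher and A. Robert. Quantifying the mutational meltdown in diploid populations. \emph{Am. Nat.} 181, 623--636, 2013.
\bibitem[Coron et al.(2019)]{CMV} C. Coron, S. M\'el\'eard and D. Villemonais. Impact of demography on extinction/fixation events. \emph{J. Math. Biol.} 78, 549--577, 2019.
\bibitem[Gilpin and Soul\'e(1986)]{GS} M. E. Gilpin and M. E. Soul\'e. Minimum viable populations: processes of species extinction. In \emph{Conservation Biology: The Science of Scarcity and Diversity}, 19--34. Sinauer, 1986.
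\bibitem[Lessard and Ladret(2007)]{LL} S. Lessard and V. Ladret. The probability of fixation of a single mutant in an exchangeable selection model. \emph{J. Math. Biol.} 54, 721--744, 2007.
\bibitem[Lynch and Gabriel(1990)]{LG} M. Lynch and W. Gabriel. Mutation load and the survival of small populations. \emph{Evolution} 44, 1725--1737, 1990.
\bibitem[Rousset(2003)]{Rousset} F. Rousset. A minimal derivation of convergence stability measures. \emph{J. Theor. Biol.} 221, 665--668, 2003.
\end{thebibliography}

\end{document}
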